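\documentclass[11pt,letterpaper]{article}

\usepackage{fullpage}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\nxt}{\mathsf{next}}
\newcommand{\first}{\mathsf{first}}
\newcommand{\gap}{\mathsf{gap}}
\newcommand{\sav}{\mathsf{sav}}
\newcommand{\exc}{\mathsf{exc}}

\title{Weighted Paging with Predictions:\\ Tight Deterministic Bounds and a Randomized Ratio Below 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jiang, Panigrahi, and Sun (ICALP 2020) gave a deterministic 2-competitive algorithm for weighted paging with strong per-request predictions (SPRP). We give a randomized 1.99-competitive algorithm, and prove that no deterministic algorithm achieves a constant below 2. We also extend their theorem to every amount of strong lookahead. If the lookahead shows all but $m$ of the pages, then a deterministic algorithm is $(m+2)$-competitive, which is optimal as the cache size $k$ grows, and the optimal randomized ratio is $\Theta(\log\min\{k,m+2\})$. The optimal randomized constant for SPRP remains open; we show that it exceeds 1.3.
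\end{abstract}

\section{Introduction}

In weighted paging there are $n$ pages with positive weights and a cache that holds $k<n$ of them. Requests arrive one at a time, each requested page must be placed in the cache, and evicting a page costs its weight. With no information about the future, the best competitive ratio is $k$ for deterministic algorithms~\cite{CKPV,MMS} and $\Theta(\log k)$ for randomized algorithms~\cite{BBN}.

When all weights are equal, knowing the next request time of each page is enough to serve the sequence optimally~\cite{Belady}. Jiang, Panigrahi, and Sun~\cite{JPS} showed that for general weights this information gives no asymptotic advantage. They then strengthened the prediction, so that it also lists the requests made in the meantime, and obtained a 2-competitive algorithm. To our knowledge this is still the best ratio known in their model, and no nontrivial lower bound was known. They also asked whether a constant ratio is possible with less information.

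We show that the factor 2 is optimal for deterministic algorithms and that randomization beats it. We also find how the ratio grows when information is withheld: for a deterministic algorithm, each page missing from the lookahead adds one to the ratio.

\subsection{Overview of models and our results}

We consider two models. In both, the predictions are correct and the adversary is oblivious.
\begin{itemize}
\item \textbf{SPRP}~\cite{JPS}. A request for page $p$ reveals the sequence up to and including the next request for $p$. If there is none, it reveals the rest of the sequence.
\item \textbf{$\ell$-strong lookahead}~\cite{Albers}. The algorithm sees the future until $\ell$ distinct pages other than the current one have appeared. We write $m=n-1-\ell$ for the number of pages it does not see.
\end{itemize}
Our main result improves the ratio 2 for SPRP, for all $n$, $k$, and weights.

\begin{theorem}\label{thm:sprp}
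Weighted paging with SPRP has a randomized algorithm with expected cost at most $1.99\cdot\OPT$. For all sufficiently large $k$ and all $n>k$, no randomized algorithm is $1.3$-competitive.
\end{theorem}

The algorithm solves finite zero-sum games of exponential size, and we do not claim that it is efficient. Our next theorem shows that it has to be randomized.

\begin{theorem}\label{thm:det}
Weighted paging with $\ell$-strong lookahead has a deterministic $(m+2)$-competitive algorithm. Conversely, if $n>k\ge m+3$, then every deterministic algorithm has competitive ratio at least
\[
m+2-\frac{2}{L+1},\qquad\text{where } L=\Big\lfloor\sqrt{(k-m-1)/2}\Big\rfloor .
\]
With $m=0$, this lower bound also holds for SPRP.
\end{theorem}

So the best deterministic ratio that holds for all cache sizes is exactly $m+2=n-\ell+1$ with lookahead, and exactly $2$ with SPRP. The previous lower bound was $\Omega(\min\{k,n-\ell\})$~\cite{JPS}, and no matching upper bound was given for $n-k<\ell<n-1$. We close the corresponding gap for randomized algorithms as well.

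\begin{theorem}\label{thm:log}
Weighted paging with $\ell$-strong lookahead has a randomized $O(\log(m+2))$-competitive algorithm.
\end{theorem}

Together with~\cite{BBN}, this matches the $\Omega(\log\min\{k,n-\ell\})$ lower bound of~\cite{JPS}. In particular, strong lookahead gives a ratio independent of $k$ if and only if it misses a bounded number of pages.

\subsection{Related work}

Albers~\cite{Albers} introduced strong lookahead and gave optimal or nearly optimal algorithms for unweighted paging. Lykouris and Vassilvitskii~\cite{LV} introduced next-request predictions for unweighted paging, and Rohatgi~\cite{Rohatgi} improved their dependence on the prediction error. For weighted paging, lower bounds in that model appear in~\cite{JPS} and in Antoniadis et al.~\cite{ACEPS}. Bansal et al.~\cite{BCKPV} showed that with $q$ distinct weights, next-request predictions give the ratios $q$ (deterministic) and $O(\log q)$ (randomized). Chawla and Christou~\cite{CC} recently obtained a constant ratio from such predictions when requests are drawn independently from a known distribution. We assume nothing about the weights or the requests.

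Several of our tools come from earlier work. We split the input into batches as in~\cite{JPS}. Our exchange lemma is a cycle decomposition in a flow formulation of the offline problem (see~\cite{CKPV}). The covering formulation, and the multiplicative update and rounding used for Theorem~\ref{thm:log}, are from Bansal, Buchbinder, and Naor~\cite{BBN}. Our lower bounds interleave instances of ski rental~\cite{KMRS}, and the deterministic one averages over several offline strategies as in~\cite{MMS,JPS}. Finally, we use the minimax theorem to turn an unknown offline solution into a distribution from which we can sample. Related ideas underlie the dominating distributions of Lund, Phillips, and Reingold~\cite{LPR} and the posterior matching of Kesselheim et al.~\cite{KMPS}.

\paragraph*{Roadmap}
Section~\ref{sec:prelim} restates paging as a covering problem. Section~\ref{sec:look} proves Theorems~\ref{thm:det} and~\ref{thm:log}, and Section~\ref{sec:sprp} proves Theorem~\ref{thm:sprp}. The upper bound in Section~\ref{sec:sprp} depends only on Section~\ref{sec:prelim}.

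\section{Paging as Interval Covering}\label{sec:prelim}

The requests are $p_1,\dots,p_T$, and the cache starts empty. Let $\nxt(s)$ be the next time after $s$ at which $p_s$ is requested, or $T+1$ if there is none. Each nonempty set $\{s+1,\dots,\nxt(s)-1\}$ is an \emph{interval}, and its weight is $w(p_s)$. The \emph{demand} at time $t$ is $d_t=\max\{0,|\{p_1,\dots,p_t\}|-k\}$.

An algorithm \emph{buys} an interval $I$ at a time $t\in I$ by evicting its page before serving $p_t$. The page then stays out until its next request, since fetching it earlier never helps. The cache constraint says that every time $t$ lies in at least $d_t$ distinct intervals bought by time $t$. Hence $\OPT$ is the minimum weight of a set of intervals that meets all demands.

Our algorithms divide time into \emph{batches} $B_i=\{t_{i-1}+1,\dots,t_i\}$ for $1\le i\le R$, such that the requests up to $t_i$ are known when $B_i$ begins. An \emph{$i$-plan} is a set of intervals that start by time $t_i$ and meet all demands up to $t_i$. An interval is \emph{open} (at $t_i$) if it contains $t_i$. We identify an interval by its start, so the set of $i$-plans is known when $B_i$ begins, although the ends of open intervals may not be. Dropping the intervals that start after $t_i$ turns a later plan into an $i$-plan, called its \emph{restriction}. Let $F_i$ be the minimum weight of an $i$-plan, so that $0=F_{-1}=F_0\le F_1\le\dots\le F_R=\OPT$.

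\begin{lemma}\label{lem:exchange}
For any $i$-plans $X$ and $X'$, the symmetric difference $X\triangle X'$ can be partitioned into \emph{components} such that:
\begin{enumerate}
\item[(a)] $X\triangle D$ is an $i$-plan whenever $D$ is a union of components;
\item[(b)] each component contains at most one open interval of $X$ and at most one of $X'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Truncate all intervals at $t_i$, and build a directed multigraph on $\{0,\dots,t_i\}$. An interval $\{a,\dots,b\}$ gives an arc from $a-1$ to $b$ if it is in $X'\setminus X$, and from $b$ to $a-1$ if it is in $X\setminus X'$. Let $g(t)$ be the number of intervals of $X'$ containing $t$ minus the corresponding number for $X$. Add $|g(t)|$ auxiliary arcs between $t-1$ and $t$, directed backward if $g(t)>0$ and forward otherwise.

Every cut between $t-1$ and $t$ is now balanced, and hence so is every vertex. Decompose the graph into simple directed cycles, and let the intervals on each cycle form a component. Swapping a union of components changes the coverage of $t$ by the signed number of auxiliary arcs that their cycles use at $t$. This number lies between $0$ and $g(t)$, which proves (a). A simple cycle enters and leaves the vertex $t_i$ at most once, which proves (b).
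\end{proof}

\section{The $\ell$-Strong Lookahead Model}\label{sec:look}

Put $t_0=0$, and let $t_i$ be the last time visible at time $t_{i-1}+1$. An interval \emph{spans} a batch if it contains all of it. The page of such an interval is not requested in the batch, so every batch except the last is spanned by at most $m$ intervals.

\subsection{Deterministic Upper Bound}

At the start of $B_i$, the algorithm computes a minimum-weight $i$-plan $X_i$. This plan is for the whole prefix, including the past. During $B_i$, the algorithm buys as early as possible every interval of $X_i$ that meets $B_i$ and has not been bought before.

The idea of the analysis is that an interval enters an optimal plan only after the optimum has grown by its weight. Let $\first(I)$ be the index of the batch in which $I$ starts.

\begin{lemma}\label{lem:growth}
For every $r$-plan $X'$,
\[
\sum_{I\in X'\text{ open}}\big(w(I)-F_r+F_{\first(I)-1}\big)^+\le w(X')-F_r .
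\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:exchange} to $X_r$ and $X'$. For a component $D$, put $\delta(D)=w(X_r\triangle D)-F_r\ge0$. These numbers sum to $w(X')-F_r$.

An $r$-plan that contains $I$ has weight at least $w(I)+F_{\first(I)-1}$, because its other intervals meet all demands of the batches before $I$ starts. So the term of an open $I\in X'$ is zero if $I\in X_r$. Otherwise it is at most $\delta(D)$, where $D$ is the component of $I$. By Lemma~\ref{lem:exchange}(b), these components are distinct.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:det}]
Call an interval bought in $B_i$ \emph{old} if it starts by time $t_{i-2}$. Let $X'$ be the restriction of $X_i$ to an $(i-2)$-plan; for $i\le2$ it is empty and there are no old intervals. The purchases in $B_i$ that are not old cost at most $F_i-w(X')$. The old ones are open intervals of $X'$. By Lemma~\ref{lem:growth}, the cost in $B_i$ is at most
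\[
F_i-F_{i-2}+\sum_{I\text{ old, bought in }B_i}\big(F_{i-2}-F_{\first(I)-1}\big).
\]
Summed over $i$, the terms $F_i-F_{i-2}$ give at most $2\,\OPT$. In the remaining sums, the increment $F_j-F_{j-1}$ is counted once for each old interval $I$ bought in a batch $B_i$ with $\first(I)\le j\le i-2$. Every such interval spans $B_{j+1}$, which is not the last batch, so there are at most $m$ of them. The total cost is at most $(m+2)\OPT$.
\end{proof}

\subsection{Randomized Upper Bound}

Bansal, Buchbinder, and Naor~\cite{BBN} showed that a fractional solution to weighted paging can be converted online into a randomized one, with expected cost at most a constant times the fractional cost. So we may buy fractions of intervals. We apply their multiplicative update only to the intervals that span the current batch, and cover the remaining demand optimally.

\begin{proof}[Proof of Theorem~\ref{thm:log}]
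By the previous subsection we may assume $m\ge1$. Each interval has a variable $z_I\in[0,1]$, initially $0$. Fix a batch and let $P$ be the set of intervals that span it; for the last batch, let $P=\emptyset$.

For an integer $0\le j\le|P|$, let $\varphi(j)$ be the minimum weight of a set of intervals outside $P$ that covers each time $t$ of the batch at least $d_t-j$ times ($\infty$ if there is none). Interval matrices are totally unimodular, so $\varphi(j)$ equals the value of the linear relaxation. Hence $\varphi$ is convex and nonincreasing. Extend it to real arguments by linear interpolation.

Write $Z=\sum_{I\in P}z_I$ and $j=\lfloor Z\rfloor$, and start a clock at $y=0$. While $j<|P|$ and $y<\varphi(j)-\varphi(j+1)$, increase $y$ at rate $1$, and increase each $z_I<1$ with $I\in P$ at rate $(z_I+1/m)/w(I)$. Here the difference is infinite if $\varphi(j)$ is. When the process stops, hold at least a fraction $z_I$ of each $I\in P$. Meet the rest of the demand at cost $\varphi(Z)$ by mixing the optimal sets for $\lfloor Z\rfloor$ and $\lceil Z\rceil$.

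Let $X^*$ be an optimal offline solution and $j^*=|X^*\cap P|$. Let $\Delta$ be the increase of $\sum_{I\in X^*}w(I)\ln(1+mz_I)$ in this batch. If $r\le j$ of the variables in $P$ equal $1$, then this sum grows at rate at least $j^*-r$. Meanwhile $\sum_I w(I)z_I$ grows at rate at most
\[
Z-r+1\le 2(j+1-r)=2(j^*-r)+2(j+1-j^*).
\]
For each $h\ge j^*$, convexity shows that the process runs with $j\ge h$ only while $y<\varphi(h)-\varphi(h+1)$. Therefore $\int(j+1-j^*)^+\,dy\le\varphi(j^*)$, and raising the variables costs at most $2\Delta+2\varphi(j^*)$.

At the end, if $Z\ge j^*$, then $\varphi(Z)\le\varphi(j^*)$. Otherwise the stopping rule gives
\[
\varphi(Z)\le\varphi(j^*)+y(j^*-Z)\le\varphi(j^*)+\Delta .
\]
So the batch costs at most $3\Delta+3\varphi(j^*)$.

The terms $\Delta$ sum to at most $\ln(m+1)\,\OPT$. Also, $\varphi(j^*)$ is at most the weight of the intervals of $X^*\setminus P$ that meet the batch. An interval is counted in this way only in its first and last batch. The fractional cost is thus at most $3(2+\ln(m+1))\,\OPT$.
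\end{proof}

\subsection{Deterministic Lower Bound}\label{sec:lower}

The input is a series of rounds, each resembling ski rental. The algorithm pays for light pages step by step, until it evicts a medium page that lasts for the rest of the round. Had it waited one more step, it could have evicted a medium page that also lasts through the next round. So two offline strategies, one paying in odd rounds and one in even rounds, together cost about as much as the algorithm. Each unseen page contributes one more offline strategy.

\paragraph*{The input}
We use the following pages, where $\eta$ is small and $W$ is large:
\begin{itemize}
\item $n-k$ \emph{separators} of weight $\eta$;
\item $m$ \emph{heavy} pages of weight $W$;
\item two families of \emph{medium} pages of weight $L$, each numbered $1,\dots,L^2$;
\item $k-m-2L^2\ge1$ \emph{light} pages of weight $1$.
\end{itemize}
The $k$ pages other than the separators are \emph{ordinary}. There are $Q$ rounds, and the first opens by requesting every ordinary page once. The two families are \emph{active} in alternate rounds. Round $i$ requests, in order:
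\begin{enumerate}
\item all pages of the active family;
\item every heavy page that the algorithm evicted in round $i-2$;
\item pages $1,\dots,J_{i-1}-1$ of the inactive family, where $J_0=1$;
\item for each \emph{step} $j=1,\dots,L^2$: all separators, then all light pages, then page $j$ of the active family.
\end{enumerate}
The first request of a step is its \emph{checkpoint}. When a checkpoint is served, some ordinary page is out of the cache. Let $J_i$ be the first step of round $i$ at whose checkpoint the algorithm has a medium or heavy page out, or $L^2$ if there is no such step.

At every time we show the algorithm the future until each non-heavy page has been requested again. This includes the $\ell$-strong lookahead, and for $m=0$ it includes the SPRP information.

\begin{lemma}\label{lem:consistent}
The requests shown at any time are determined by the algorithm's earlier actions. Up to and including checkpoint $j\le J_i$ of round $i$, they depend on $J_i$ only through the fact that $J_i\ge j$.
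\end{lemma}

\begin{proof}
Parts 1 and 2 of round $i+1$ are fixed before round $i$ begins. Consider a time in round $i$ at which $j-1$ checkpoints have been served, where $j\le J_i$ and $j<L^2$. The separators, the light pages, and the active pages numbered $j$ or higher are requested again in this round. The inactive pages are requested in part 1 of the next round. The active pages $1,\dots,j-1$ are the first requests of part 3 of that round, whatever the value of $J_i\ge j$. Nothing later is shown.

At all other times in round $i$, the value of $J_i$ is already determined. It fixes the sequence through part 1 of round $i+2$, and by then every non-heavy page has been requested again.
\end{proof}

\begin{lemma}\label{lem:short}
A medium interval that contains a checkpoint $j\le J_i$ of round $i$ contains no checkpoint of a later round. A light interval contains at most one checkpoint.
\end{lemma}

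\begin{proof}
As in the previous proof, every medium page is requested again by part 3 of round $i+1$. Light pages are requested in every step.
\end{proof}

\paragraph*{Offline strategies}
An offline strategy is feasible if it buys all separator intervals and covers each separator request by one ordinary interval. We use two ways of doing so.
\begin{itemize}
\item A \emph{single move} covers round $i$ by an interval of an inactive medium page. It costs $L$.
\item A \emph{double move} covers the first $J_i$ steps of round $i$ by light intervals, and then buys the interval that follows the request for active page $J_i$ in step $J_i$. That page is not requested in round $i+1$. So the move covers rounds $i$ and $i+1$ at cost $J_i+L$.
\end{itemize}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:det}]
Fix $0<\varepsilon<1$ and put $W=2L/\varepsilon$. Let $A$ be the algorithm's cost, $A_0$ its cost on light and medium pages, and $A_q$ its cost on the heavy page $q$.

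If no medium or heavy page is out at any checkpoint of round $i$, charge the round $L^2$ for light evictions. Otherwise, charge it $J_i-1$ for light evictions and $L$ for a medium or heavy page that is out at checkpoint $J_i$. In both cases the charge is at least $\frac{L}{L+1}(J_i+L)$. By Lemma~\ref{lem:short}, no light or medium eviction is charged twice. A heavy eviction is charged in at most two rounds, for a total of at most $\varepsilon W$. Hence
\begin{equation}\label{eq:charge}
\frac{L}{L+1}\sum_{i=1}^Q(J_i+L)\le A_0+\varepsilon\sum_qA_q .
\end{equation}
In particular $A\ge Q$. So we can choose $\eta$, independently of $Q$, such that all separator intervals together weigh at most $\varepsilon A$.

One offline strategy makes double moves in the odd rounds. Another makes a single move in round 1 and double moves in the even rounds. Apart from separators, they cost $L+\sum_i(J_i+L)$ together. For each heavy page $q$, a further strategy buys all intervals of $q$, at cost at most $A_q+W$. Add these costs, giving the first two strategies the coefficient $L/(L+1)$. By~\eqref{eq:charge},
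\[
\Big(m+\frac{2L}{L+1}\Big)\OPT\le\big(1+(m+3)\varepsilon\big)A+mW+L .
\]
Letting $Q\to\infty$ and then $\varepsilon\to0$ proves the bound, even if the competitive ratio allows an additive constant that depends on the weights.
\end{proof}

\section{The Strong Per-Request Prediction Model (SPRP)}\label{sec:sprp}

In this section we prove Theorem~\ref{thm:sprp}. We begin with the lower bound, which reuses the input above.

\subsection{Randomized Lower Bound}

Take the input of Section~\ref{sec:lower} with $m=0$. Now let the $J_i$ be independent, each the minimum of $L^2$ and a geometric random variable on $\{1,2,\dots\}$ with mean $L$. We let $\eta\to0$ and ignore the cost of separators. Below, $o(1)$ refers to $L\to\infty$.

Fix a deterministic algorithm and a round $i$. Let $E_j$ be the event that $J_i\ge j$ and no medium page is out at checkpoints $1,\dots,j$. The expected weight of the light intervals used at checkpoints of this round is at least $\sum_j\Pr[E_j]$. Say the round is \emph{won} if $E_{J_i}$ holds. By Lemma~\ref{lem:consistent}, $\Pr[J_i=j\mid E_j]=1/L$ for $j<L^2$. So
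\[
\Pr[\text{won}]\le\frac1L\sum_j\Pr[E_j]+(1-1/L)^{L^2-1}.
\]
If the round is not won, the algorithm pays $L$ for a medium interval, and by Lemma~\ref{lem:short} these intervals differ from round to round. Its expected cost per round is therefore at least $(1-o(1))L$.

An offline strategy treats the first uncovered round $i$ with a double move if $J_i\le3L/4$, and with a single move otherwise. The variable $J_i/L$ converges to an exponential variable of mean $1$. By the law of large numbers, as $Q\to\infty$ the cost per round tends to the expected cost of a move divided by the expected number of rounds it covers. This is
\[
\left(\frac{2-\frac74e^{-3/4}}{2-e^{-3/4}}+o(1)\right)L\le(0.7681+o(1))L .
\]
Since $1/0.7681>1.3$, Yao's principle gives the lower bound in Theorem~\ref{thm:sprp}.

\subsection{Randomized Upper Bound}

Put $t_0=1$ and $t_i=\max_{s\le t_{i-1}}\nxt(s)$, stopping at $t_R=T+1$. The times $1$ and $T+1$ have no demand and lie in no interval. The requests up to $t_i$ are known at time $t_{i-1}$. Two properties of SPRP matter: no interval contains both $t_{i-1}$ and $t_i$, and the end of an interval is known as soon as it starts.

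An algorithm that follows one plan per batch pays twice at each boundary $t_i$: for the open intervals of the current plan, and for those of the next plan. We reduce this loss in two steps. First, when the plan calls for an open interval, we buy the one that ends latest within a certain budget. This may make an interval of the next plan unnecessary, provided that we have guessed its weight and start well. Second, we make the weights easier to guess by discounting open intervals by a random factor $\theta$ when we choose plans. For a typical $\theta$, the nearly optimal plans then have open intervals of similar weights.

\paragraph*{Orders and budgets}
Fix a boundary $t_i$. For an $i$-plan $X$, let $O(X)$ be its set of open intervals and $u(X)=w(O(X))$. A \emph{budgeted plan} $(X,v)$ gives each $J\in O(X)$ a budget $v_J\ge w(J)$. It places one \emph{order} for each $J\in O(X)$, at the time when $J$ starts. An open interval \emph{fits} this order if it starts no later than $J$ and weighs at most $v_J$.

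The \emph{excess} is $\exc(X,v)=\sum_{J\in O(X)}(v_J-w(J))$. For another $i$-plan $X'$, the \emph{saving} $\sav(X,v;X')$ is the largest weight of a subset of $O(X')$ whose intervals can be matched to distinct orders that they fit. Neither quantity depends on the requests after $t_i$.

\begin{lemma}\label{lem:orders}
Given $(X,v)$, an online algorithm can buy one new open interval at the time of each order, so that the resulting set $S$ has the following property. For every $i$-plan $X'$ there is a set $A\subseteq O(X')$ such that $S\cup A$ covers each time after $t_i$ at least as often as $O(X')$ does, and
\[
w(S\cup A)\le u(X)+\exc(X,v)+u(X')-\sav(X,v;X').
\]
\end{lemma}

\begin{proof}
List the orders by time. Let $M_r$ match all of the first $r$ orders to intervals that fit them, maximizing the sum of the intervals' right endpoints. Such a matching exists because each $J$ fits its own order. It can be computed at the time of order $r$, since all relevant intervals have started.

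We can obtain $M_r$ from $M_{r-1}$ by one augmenting path. Indeed, consider the symmetric difference of $M_{r-1}$ and any optimal matching of the first $r$ orders. Apart from the path that starts at order $r$, its components cannot improve $M_{r-1}$ and can be left unswitched. So the set of matched intervals gains one element and loses none. We buy that element.

Let $M$ be the final matching. Let $Z\subseteq O(X')$, with matching $M_Z$, attain the saving. Every order is matched in $M$, so each $z\in Z\setminus S$ begins an alternating path in $M_Z\cup M$ that ends at an interval $z^*\in S\setminus Z$. These paths are disjoint. Switching $M$ along such a path replaces $z^*$ by $z$. By optimality, $z^*$ ends no earlier than $z$.

Put $Z'=\{z\in Z\setminus S: z^*\in O(X')\}$ and $A=(O(X')\setminus Z)\cup Z'$. Each interval $z\in O(X')$ that is missing from $S\cup A$ has its own substitute $z^*\in S\setminus O(X')$. This proves the claim about coverage. Switching $M$ along the paths of $Z'$ gives a matched set $S'$, so $w(S')\le\sum_Jv_J$. Since $S\cup A\subseteq S'\cup(O(X')\setminus Z)$, the bound on the weight follows.
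\end{proof}

\paragraph*{Discounted costs}
For $\theta\in[0,1]$ and an $i$-plan $X$, define
\[
P_i^\theta(X)=w(X)-(1-\theta)u(X),\qquad
G_i(\theta)=\min_XP_i^\theta(X),\qquad
\gap_i^\theta(X)=P_i^\theta(X)-G_i(\theta).
\]
We call a minimizer, chosen by a fixed tie-breaking rule, the \emph{$\theta$-leader}. When these functions or $\sav$ are applied to a later plan, they refer to its restriction.

The function $G_i$ is concave and nondecreasing, and $G_i(1)=F_i$. Intervals open at $t_i$ start after $t_{i-1}$, so $G_i(0)\ge F_{i-1}$. Thus the nonnegative quantities
\[
\alpha=\sum_{i=1}^{R-1}\big(G_i(\tfrac16)-G_i(0)\big),\qquad
\beta=\sum_{i=1}^{R-1}\big(G_i(\tfrac56)-G_i(\tfrac16)\big)
\]
satisfy
\begin{equation}\label{eq:ab}
\alpha+\beta\le\OPT .
\end{equation}

\begin{lemma}\label{lem:account}
Suppose that a budgeted $i$-plan $(X_i,v_i)$ is chosen at the start of each batch $B_i$, and that $X_R$ has minimum weight. Then the requests can be served online at a cost that, for all $\theta_1,\dots,\theta_R\in(0,1]$, is at most $\OPT/\theta_R+\sum_{i=1}^{R-1}C_i$, where
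\[
C_i=\frac{P_i^{\theta_i}(X_i)}{\theta_i}+\exc(X_i,v_i)-\sav(X_i,v_i;X_{i+1})-\frac{P_i^{1-\theta_{i+1}}(X_{i+1})}{\theta_{i+1}} .
\]
\end{lemma}

\begin{proof}
Consider three disjoint groups of intervals of $X_i$: those containing $t_{i-1}$, those strictly between $t_{i-1}$ and $t_i$, and those containing $t_i$. Together they meet the demands of $B_i$. Let their weights be $a_i$, $b_i$, and $u_i$.

In place of the first group, use the set $S\cup A$ from Lemma~\ref{lem:orders} at the previous boundary, buying what is needed of $A$ when $B_i$ begins. Buy the intervals of the second group as they start. In place of the third group, buy the set $S$ for $(X_i,v_i)$. The three purchased sets are disjoint, and each covers every time of $B_i$ at least as often as its group does. By Lemma~\ref{lem:orders}, the total cost is at most
\[
\sum_{i=1}^R(a_i+b_i+u_i)+\sum_{i=1}^{R-1}\big(\exc(X_i,v_i)-\sav(X_i,v_i;X_{i+1})\big).
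\]
With $P_0^\theta=0$, we have
\[
P_i^{\theta_i}(X_i)-P_{i-1}^{1-\theta_i}(X_i)=\theta_ia_i+b_i+\theta_iu_i\ge\theta_i(a_i+b_i+u_i).
\]
Divide by $\theta_i$ and sum over $i$. Since no interval is open at $t_R$, we have $P_R^{\theta_R}(X_R)=\OPT$, and the lemma follows.
\end{proof}

Taking $\theta_i=1/2$ and following the leaders with no excess gives $C_i\le0$, and hence the ratio 2. The improvement comes from the next proposition. Let
\[
c=\frac1{18},\qquad f(y)=\frac{y^3}{6}-y(1-y),\qquad \sigma(y)=\frac{f'(y)}{12}\qquad(0\le y\le1).
\]
The function $f$ is convex, $f(0)=0$, and
\begin{equation}\label{eq:moments}
-\frac1{12}\le\sigma\le\frac18,\qquad\int_0^1\sigma(y)\,dy=\frac1{72},\qquad\int_0^1\sigma(y)^2\,dy=\frac{11}{2880}.
\end{equation}

\begin{proposition}\label{prop:game}
For every $i<R$ and $\theta\in[\frac16,\frac56]$, there is a distribution $\mathcal D_i(\theta)$ on budgeted $i$-plans $(X,v)$, determined by the requests up to $t_i$, such that for every $i$-plan $X'$,
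\[
c\,\E\left[\frac{\gap_i^\theta(X)}{\theta}+\exc(X,v)-\sav(X,v;X')\right]-\gap_i^\theta(X')
\le-\frac23\int_0^1\big(G_i(\theta+\sigma(y))-G_i(\theta)\big)\,dy .
\]
\end{proposition}

We prove it in Section~\ref{sec:game}, after deriving the theorem from it.

\paragraph*{The algorithm}
We run \textsc{Fixed} with probability $1/25$, and \textsc{Guess} otherwise. Both choose budgeted plans and execute them as in Lemma~\ref{lem:account}, with an optimal plan in the last batch.

\textsc{Fixed} always chooses the $\frac56$-leader, with no excess.

\textsc{Guess} draws $\theta_1$ from the density $3\theta$ on $[\frac16,\frac56]$. In each batch $i<R$, using fresh randomness, it does the following.
\begin{enumerate}
\item With probability $c/\theta_i$, the batch is \emph{linked}. Draw $(X_i,v_i)$ from $\mathcal D_i(\theta_i)$ and set $\theta_{i+1}=1-\theta_i$.
\item Otherwise, let $X_i$ be the $\theta_i$-leader, with no excess. Draw $\theta_{i+1}$ from the density $3(\theta-c)/(1-2c)$ on $[\frac16,\frac56]$.
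\end{enumerate}

If $\theta_i$ has density $3\theta$, then the linked outcomes have constant density $3c$ and total probability $2c$. So $\theta_{i+1}$ has density $3c+3(\theta-c)=3\theta$ as well. In particular, $\E[1/\theta_R]=2$.

\begin{lemma}\label{lem:guess}
The expected cost of \textsc{Guess} is at most $2\,\OPT+\frac{11}{480}\alpha-\frac1{36}\beta$.
\end{lemma}

\begin{proof}
Fix $i<R$, drop it from $G_i$ and $\gap_i$, and write each $P_i$ in $C_i$ as $G+\gap$. The two $G$-terms cancel in expectation, because
\[
\E\frac{G(\theta_i)}{\theta_i}=3\int_{1/6}^{5/6}G(\theta)\,d\theta=\E\frac{G(1-\theta_{i+1})}{\theta_{i+1}} .
\]
In an unlinked batch, $X_i$ has no gap or excess, and the saving is nonnegative. Given $\theta_{i+1}$, the plan $X_{i+1}$ is independent of all earlier random choices. Let $X'$ have its distribution given $\theta_{i+1}=1-\theta$, and let $(X,v)\sim\mathcal D_i(\theta)$ be independent of $X'$. Then
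\begin{align*}
\E\,C_i
&\le3\int_{1/6}^{5/6}\E\left[c\left(\frac{\gap^\theta(X)}{\theta}+\exc(X,v)-\sav(X,v;X')\right)-\gap^\theta(X')\right]d\theta\\
&\le-2\int_0^1\int_{1/6}^{5/6}\big(G(\theta+\sigma(y))-G(\theta)\big)\,d\theta\,dy,
\end{align*}
where the second line uses Proposition~\ref{prop:game}.

Let $\alpha_i$ and $\beta_i$ be the $i$-th terms of $\alpha$ and $\beta$. For $0\le x\le\frac16$, monotonicity and concavity give $G(\frac56+x)-G(\frac16+x)\ge\beta_i-6x\alpha_i$. For $-\frac16\le x\le0$, they give the reverse inequality. So whenever $|s|\le\frac16$,
\[
\int_{1/6}^{5/6}\big(G(\theta+s)-G(\theta)\big)\,d\theta=\int_0^s\big(G(\tfrac56+x)-G(\tfrac16+x)\big)\,dx\ge s\beta_i-3s^2\alpha_i .
\]
By~\eqref{eq:moments}, $\E\,C_i\le\frac{11}{480}\alpha_i-\frac1{36}\beta_i$. Now sum over $i$ and apply Lemma~\ref{lem:account}.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:sprp}]
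By Lemma~\ref{lem:guess} and~\eqref{eq:ab}, \textsc{Guess} has expected cost at most $\frac{971}{480}\OPT-\frac{73}{1440}\beta$. By Lemma~\ref{lem:account} with all $\theta_i=\frac56$, \textsc{Fixed} costs at most $\frac65(\OPT+\beta)$. So the algorithm has expected cost at most
\[
\frac{24}{25}\left(\frac{971}{480}\OPT-\frac{73}{1440}\beta\right)+\frac1{25}\cdot\frac65(\OPT+\beta)
=1.99\cdot\OPT-\frac{\beta}{1500}.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition~\ref{prop:game}}\label{sec:game}

Fix $i$ and $\theta$, and drop $i$ from the notation. For a plan $X$ and $\tau\ge0$, let $N_X(\tau)$ be the number of its open intervals of weight greater than $\tau$. Thus $u(X)=\int_0^\infty N_X(\tau)\,d\tau$. For a distribution $\mu$ on plans, define
\[
y_j(\tau)=\Pr_{X\sim\mu}[N_X(\tau)\ge j],\qquad
\Psi(\mu)=\sum_{j\ge1}\int_0^\infty f(y_j(\tau))\,d\tau .
\]
The first lemma shows that, against a known $\mu$, the saving can exceed the excess by $\Psi(\mu)$. This quantity may be negative when the weights vary widely under $\mu$. The second lemma charges such variation to the expected gap and to the concavity of $G$.

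\begin{lemma}\label{lem:sample}
For every $\mu$ there is a random budgeted plan $(X,v)$ with $X\sim\mu$, whose budgets are weights of open intervals, such that for an independent $X'\sim\mu$,
\[
\E[\sav(X,v;X')-\exc(X,v)]\ge\Psi(\mu).
\]
\end{lemma}

\begin{proof}
Draw $X,X',X''$ independently from $\mu$. Sort the open intervals of each by decreasing weight, breaking ties by a fixed rule. Let $w_j,w'_j,w''_j$ be the $j$-th weights, taken to be $0$ if absent. Each of these exceeds $\tau$ with probability $y_j(\tau)$.

Give the $j$-th open interval of $X$ the budget $\max\{w_j,w''_j\}$. Its expected excess is at most
\[
\E(w''_j-w_j)^+=\int_0^\infty y_j(\tau)(1-y_j(\tau))\,d\tau .
\]
Match the $j$-th open interval of $X'$ to this order whenever it fits. To bound the saving, condition on the unordered triple of plans, and suppose that all three have a $j$-th open interval. The fit holds if $X''$ supplies the heaviest of these three intervals and $X$ supplies the later-starting of the other two. At least one of the six equally likely assignments of roles has this form. So index $j$ contributes an expected saving of at least
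\[
\frac16\,\E\min\{w_j,w'_j,w''_j\}=\frac16\int_0^\infty y_j(\tau)^3\,d\tau .
\]
Subtract the excess and sum over $j$.
\end{proof}

\begin{lemma}\label{lem:sort}
For every $\mu$,
\[
\E_{X\sim\mu}P^\theta(X)+\frac{\Psi(\mu)}{12}\ge\int_0^1G(\theta+\sigma(y))\,dy .
\]
\end{lemma}

\begin{proof}
There are finitely many plans, and the left side is continuous in $\mu$. Among its minimizers, choose one that maximizes $\E\,u(X)^2$. We claim that the functions $N_X$, for $X$ in the support, are pairwise comparable pointwise.

Suppose that $N_X$ and $N_{X'}$ are incomparable, and apply Lemma~\ref{lem:exchange}. Form $X^+$ from $X$ by swapping the components in which the open interval of $X'$ is heavier than that of $X$, where an absent interval has weight $0$. Form $X^-$ from $X$ by swapping all the other components. Together, $X^+$ and $X^-$ use the same multiset of intervals as $X$ and $X'$. Moreover, $X^+$ receives the heavier open interval of every component. Hence, pointwise,
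\[
N_{X^+}+N_{X^-}=N_X+N_{X'},\qquad N_{X^+}\ge\max\{N_X,N_{X'}\}.
\]

Move a small probability $\varepsilon>0$ from $X$ to $X^+$, and the same probability from $X'$ to $X^-$. This preserves $\E P^\theta$. It increases $\E\,u^2$, because $u(X^+)>\max\{u(X),u(X')\}$ while the sum of the two values is unchanged. To see its effect on $\Psi$, fix $\tau$:
\begin{itemize}
\item $y_j$ falls by $\varepsilon$ when $N_{X^-}<j\le\min\{N_X,N_{X'}\}$;
\item $y_j$ rises by $\varepsilon$ when $\max\{N_X,N_{X'}\}<j\le N_{X^+}$.
\end{itemize}
The two ranges have the same size, and no other $y_j$ changes. Before the move, each value in the first range exceeds each value in the second by at least $2\varepsilon$. Since $f$ is convex, $\Psi$ does not increase. This contradicts the choice of $\mu$ and proves the claim.

We can therefore write $\mu$ as the distribution of $X(y)$, where $y$ is uniform in $[0,1]$ and $N_{X(y)}$ is pointwise nonincreasing in $y$. The set of $y$ with $N_{X(y)}(\tau)\ge j$ is then an initial segment of length $y_j(\tau)$. Since $f(0)=0$, it follows that $\Psi(\mu)=\int_0^1f'(y)\,u(X(y))\,dy$. So the left side of the lemma equals
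\[
\int_0^1P^{\theta+\sigma(y)}(X(y))\,dy\ge\int_0^1G(\theta+\sigma(y))\,dy .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:game}]
Consider a zero-sum game in which the minimizer picks $(X,v)$, with budgets among the weights of open intervals, and the maximizer picks $X'$. The payoff is
\[
c\left(\frac{\gap^\theta(X)}{\theta}+\exc(X,v)-\sav(X,v;X')\right)-\gap^\theta(X').
\]
This game is finite and is determined by the requests up to $t_i$. Against a mixed strategy $\mu$, let the minimizer respond as in Lemma~\ref{lem:sample}. Since $c/\theta\le\frac13$ and gaps are nonnegative, the expected payoff is at most
\[
-\frac23\,\E_{X\sim\mu}\gap^\theta(X)-\frac{\Psi(\mu)}{18}
=-\frac23\left(\E_{X\sim\mu}P^\theta(X)+\frac{\Psi(\mu)}{12}-G(\theta)\right).
\]
By Lemma~\ref{lem:sort}, this is at most the right side of the proposition. By the minimax theorem, an optimal mixed strategy of the minimizer achieves this bound against every $X'$. Let $\mathcal D_i(\theta)$ be the lexicographically first optimal strategy, which depends measurably on $\theta$.
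\end{proof}

\section{Conclusion}

For deterministic algorithms and large caches, the optimal ratio is $2$ with SPRP and $n-\ell+1$ with $\ell$-strong lookahead. For randomized algorithms, we determined the order of growth for every $\ell$ and showed that the ratio with SPRP is strictly below 2.

We did not determine the optimal randomized ratio for SPRP, which lies between $1.3$ and $1.99$. Our algorithm fixes its budgets when a batch begins, and ignores the predictions that arrive later when doing so. Adapting the budgets to those predictions may give a better constant. It is also open whether a ratio below 2 can be achieved in polynomial time.

\end{document}
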